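\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\PP{{\mathcal P}}
\newcommand\EE{{\mathbb E}}
\newcommand\RR{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short solution of uniform Tur\'an's Tetrahedron Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H os and S\'os asked in 1982 how dense a $3$-uniform hypergraph with uniformly distributed edges can be
if it contains no tetrahedron $K_4^{(3)}$.
The answer is $1/2$, matching a construction of R\"odl.
This was recently shown by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu and by Buci\'c,
and both proofs rest on computer calculations.
We give a short proof that can be checked by hand.
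After the standard reduction to palettes,
its main tools are the spectral theorem and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many edges can a $3$-uniform hypergraph have if it avoids the \emph{tetrahedron} $K_4^{(3)}$,
the complete $3$-uniform hypergraph on four vertices?
This question goes back to Tur\'an's work from 1941, and it is open even asymptotically; see the survey~\cite{Kee11}.
The constructions believed to be optimal have independent sets of linear size, and
Erd\H os and S\'os~\cite{ErdS82} proposed to study what happens when such sparse spots are ruled out.
Call an $n$-vertex $3$-uniform hypergraph \emph{$(d,\varepsilon)$-dense}
if each set $U$ of $\varepsilon n$ or more vertices spans at least $d\binom{|U|}{3}$ edges.
Say that $d$ forces a hypergraph $H$ if, for some $\varepsilon>0$,
a copy of $H$ appears in all sufficiently large $(d,\varepsilon)$-dense hypergraphs.
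The infimum of the reals $d$ that force $H$ is the \emph{uniform Tur\'an density} of $H$.

Erd\H os and S\'os asked for this value for the tetrahedron and for the tetrahedron with one edge removed.
In the latter case it is $1/4$,
by results of Glebov, Kr\'al' and Volec~\cite{GleKV16} and of Reiher, R\"odl and Schacht~\cite{ReiRS18}.
For the tetrahedron, R\"odl~\cite{Rod86} gave the lower bound $1/2$, and
Reiher, R\"odl and Schacht~\cite{ReiRS16} matched it under a stronger uniformity assumption.
The survey~\cite{Rei20} describes these developments.
The original problem was settled in 2026 by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and,
by a different method, by Buci\'c~\cite{Buc26}.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
The tetrahedron $K_4^{(3)}$ has uniform Tur\'an density $1/2$.
\end{restatable}

Both proofs begin with Lamaison's reduction to palettes~\cite{Lam24}, and both then need a computer.
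The proof in~\cite{KieKLLSW26} excludes a list of configurations using an optimization solver, and
combines the Tur\'an density of the Fano plane with a flag algebra certificate.
The proof in~\cite{Buc26} uses a quartic sum-of-squares identity given by seven matrices of order up to $360$,
and that paper asks for a simple proof without computer assistance.
We give such a proof.
Lamaison's theorem is the only result from the literature that it depends on.

Our new ingredient is Lemma~\ref{lm:square}, an inequality for two digraphs on the same vertex set.
Its proof, through Lemma~\ref{lm:matrix}, adapts several known ideas.
It is a variation on Hoffman's bound for independent sets (see~\cite{Hae21}),
which was applied to graph products in~\cite{AloDFS04}.
We control the least eigenvalue through the sum of the squares of all eigenvalues,
as in the spectral proof of Nosal's theorem on triangle-free graphs~\cite{Nos70};
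second moments are also the basis of Buci\'c's proof.
Finally, we encode a digraph by a Hermitian matrix,
using a variant of the matrices studied by Guo and Mohar~\cite{GuoM17,Moh20}.

\section{Palettes}
\label{sec:palette}

We use the terminology of~\cite{KieKLLSW26}.
A \emph{palette} $\PP=(\Gamma,T)$ consists of a finite non-empty set $\Gamma$ of \emph{colors} and
a set $T\subseteq\Gamma^3$ of triples, which we write as words $xyz$.
Its \emph{density} is $d(\PP)=|T|/|\Gamma|^3$.
A $3$-uniform hypergraph is \emph{$\PP$-colorable}
if one can number its vertices $1,\ldots,n$ and give each pair $i<j$ a color $c_{ij}$ so that
$c_{ij}c_{ik}c_{jk}\in T$ for each edge $\{i,j,k\}$ with $i<j<k$.

\begin{theorem}[Lamaison~{\cite[Theorem 1.1]{Lam24}}]
\label{thm:palette}
Let $H$ be a $3$-uniform hypergraph.
The supremum of $d(\PP)$, taken over all palettes $\PP$ for which $H$ is not $\PP$-colorable,
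equals the uniform Tur\'an density of $H$.
\end{theorem}

Writing $a,x,y,u,v,z$ for $c_{12},c_{13},c_{23},c_{14},c_{24},c_{34}$,
we see that $K_4^{(3)}$ is $\PP$-colorable exactly when some six colors, possibly with repetitions, satisfy
\begin{equation}
axy,\ auv,\ xuz,\ yvz\in T.
\label{eq:K4}
\end{equation}
R\"odl's construction corresponds to the palette with two colors whose triples are all $xyz$ with $x\ne y$.
It has density $1/2$, and \eqref{eq:K4} has no solution since $a$, $x$ and $u$ would be pairwise distinct.
This gives the lower bound in Theorem~\ref{thm:main}.

\section{Proof overview}
\label{sec:overview}

A \emph{digraph} on $\Gamma$ is any subset of $\Gamma^2$; in particular, loops are allowed.
Two digraphs $L$ and $R$ \emph{form a square} if there are $x,y,u,v\in\Gamma$, not necessarily distinct, with
\[(x,y),(u,v)\in L\qquad\mbox{and}\qquad (x,u),(y,v)\in R.\]
Exchanging $y$ and $u$ shows that this notion is symmetric in $L$ and $R$.
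Given a palette $\PP=(\Gamma,T)$ and colors $a$ and $z$, define
\[L_a=\{(x,y):axy\in T\}\qquad\mbox{and}\qquad R_z=\{(x,u):xuz\in T\}.\]
Then \eqref{eq:K4} says that $L_a$ and $R_z$ form a square.
So if $K_4^{(3)}$ is not $\PP$-colorable, then no $L_a$ forms a square with any $R_z$.

Suppose that such a palette has density above $1/2$.
We weight the colors so that the three degrees of each color, one for each position in a triple,
sum to more than $3/2$.
We then pick the densest of all the digraphs $L_a$ and $R_z$; say it is $L=L_a$ and its density is $\ell>1/2$.
The third degree of a color $x$ is the density of $R_x$, so it is at most $\ell$.
Hence the first two degrees of $x$ sum to more than $3/2-\ell$.
This sum is the degree of $x$ in $R_z$, averaged over $z$.

Lemma~\ref{lm:square} makes this impossible.
It provides a weighting of the vertices, depending on $L$ only, under which
every digraph $R$ that forms no square with $L$ has average degree at most $3/2-\ell$.
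For example, if $L=U\times\Gamma$, then $R$ has no arc inside $U$,
so the vertices of $U$ have degree at most $2(1-\ell)\le 3/2-\ell$ in $R$.
In general, $R$ is an independent set in the product of $L$ with itself,
and the weighting comes from an eigenvalue bound for this product.

\section{Preliminaries}
\label{sec:prelim}

When a probability distribution $p$ on $\Gamma$ is fixed,
$\EE$ denotes expectation over independent elements of $\Gamma$ drawn from $p$.
For a palette $(\Gamma,T)$, the three degrees of a color $x$ are
\[d_1(x)=\sum_{y,z:\,xyz\in T}p(y)p(z),\qquad
  d_2(x)=\sum_{y,z:\,yxz\in T}p(y)p(z),\qquad
  d_3(x)=\sum_{y,z:\,yzx\in T}p(y)p(z).\]
The first lemma is the usual Lagrangian argument~\cite{MotS65}, which is also the first step in~\cite{KieKLLSW26}.

\begin{lemma}
\label{lm:weights}
For every palette $\PP=(\Gamma,T)$, there are a probability distribution $p$ on $\Gamma$ and a real $d\ge d(\PP)$ such that
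$\EE d_1=\EE d_2=\EE d_3=d$, and $d_1(x)+d_2(x)+d_3(x)=3d$ for all $x$ in the support of $p$.
\end{lemma}

\begin{proof}
Let $p$ be a distribution maximizing $F(p)=\sum_{xyz\in T}p(x)p(y)p(z)$, and let $d=F(p)$.
Each $\EE d_i$ equals $d$, and comparison with the uniform distribution gives $d\ge d(\PP)$.
The sum $d_1(x)+d_2(x)+d_3(x)$ is the partial derivative of $F$ with respect to $p(x)$.
If it differed at two colors of the support, moving a little weight between them would increase $F$.
So it is constant on the support, where it must equal its expectation $3d$.
\end{proof}

The second lemma is our version of Hoffman's bound.
We write $X^*$ for the conjugate transpose of a matrix $X$, and $\|X\|^2=\sum_{j,k}|X_{jk}|^2$.

\begin{lemma}
\label{lm:matrix}
Let $\lambda,\mu\ge 0$ and $\tau=\lambda-\mu$, and let $A$ be a Hermitian matrix with all eigenvalues in $[-\mu,\lambda]$.
If a matrix $X$ satisfies $\tr(X^*AXA)=0$, then every unit vector $e$ satisfies
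\[\bigl|e^*(AX+XA-\tau X)e\bigr|^2\le\bigl((\tau-e^*Ae)^2+\lambda\mu\bigr)\,\|X\|^2.\]
\end{lemma}

\begin{proof}
Increasing $\lambda$ and $\mu$ preserves the hypotheses,
so by continuity we may assume that $\kappa=\lambda\mu$ is positive.
After a unitary change of basis, $A$ is diagonal with entries $s_j$.
The numbers $t_j=\tau-s_j$ also lie in $[-\mu,\lambda]$,
and any two numbers from this interval have product at least $-\kappa$.
Since $s_j+s_k-\tau=s_j-t_k=s_k-t_j$, we have $(s_j+s_k-\tau)^2=s_js_k+t_jt_k-s_jt_j-s_kt_k$, and therefore
\[(s_js_k+\kappa)(t_jt_k+\kappa)-\kappa(s_j+s_k-\tau)^2=(s_jt_j+\kappa)(s_kt_k+\kappa)\ge 0.\]
Thus $\sqrt{\kappa}\,|s_j+s_k-\tau|\le\sqrt{s_js_k+\kappa}\,\sqrt{t_jt_k+\kappa}$,
and the Cauchy--Schwarz inequality gives
\[\kappa\,\Bigl|\sum_{j,k}(s_j+s_k-\tau)\,\overline{e_j}X_{jk}e_k\Bigr|^2
  \le\Bigl(\sum_{j,k}(s_js_k+\kappa)|X_{jk}|^2\Bigr)\Bigl(\sum_{j,k}(t_jt_k+\kappa)|e_j|^2|e_k|^2\Bigr).\]
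The sum on the left is $e^*(AX+XA-\tau X)e$.
The first factor on the right is $\tr(X^*AXA)+\kappa\|X\|^2=\kappa\|X\|^2$,
and the second is $(\tau-e^*Ae)^2+\kappa$.
Dividing by $\kappa$ finishes the proof.
\end{proof}

\section{Excluded squares}
\label{sec:square}

Fix a probability distribution $p$ on a finite set $\Gamma$.
We identify a digraph $G$ on $\Gamma$ with its indicator function.
The \emph{density} of $G$ is $\EE\,G(x,y)$, and the \emph{degree} of a vertex $x$ is
\[\deg_G(x)=\sum_{y\in\Gamma}p(y)\bigl(G(x,y)+G(y,x)\bigr).\]

\begin{lemma}
\label{lm:square}
Let $L$ be a digraph on $\Gamma$ with density $\ell>1/2$.
There is a function $w:\Gamma\to\RR$ with $\EE w^2>0$ such that
every digraph $R$ on $\Gamma$ that forms no square with $L$ satisfies
\[\EE\bigl[w^2\deg_R\bigr]\le\Bigl(\frac32-\ell\Bigr)\EE w^2.\]
\end{lemma}

\begin{proof}
Define a unit vector $e$, a real matrix $M$ and a Hermitian matrix $A$, all indexed by $\Gamma$, by
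\[e_x=\sqrt{p(x)},\qquad M_{xy}=e_xe_yL(x,y),\qquad A=\frac{M+M^{\mathsf T}}{2}+i\,\frac{M-M^{\mathsf T}}{2}.\]
Then $e^*Ae=\ell$ and $\|A\|^2=\|M\|^2=\ell$.
So the largest eigenvalue $\lambda$ of $A$ is positive, and the squares of all eigenvalues sum to $\ell$.
In particular, all eigenvalues lie in $[-\mu,\lambda]$, where $\mu=\sqrt{\ell-\lambda^2}$.
Set
\[\tau=\lambda-\mu\qquad\mbox{and}\qquad w(x)=\frac{\deg_L(x)-\tau}{2}.\]
As $\tau\le\sqrt{\ell}<2\ell$, the mean $\EE w=\ell-\tau/2$ is positive, and hence so is $\EE w^2$.
The vector $g=Ae-\frac{\tau}{2}e$ satisfies $\re g_x=e_xw(x)$,
and the eigenvalues of $A-\frac{\tau}{2}I$ are at most $(\lambda+\mu)/2$ in absolute value.
It follows that
\begin{equation}
\EE w^2\le\|g\|^2\le\frac{(\lambda+\mu)^2}{4}\le\frac{\lambda^2+\mu^2}{2}=\frac{\ell}{2}.
\label{eq:norm}
\end{equation}

Now let $R$ be a digraph that forms no square with $L$, and define a real matrix $X$ and a number $S$ by
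\[X_{xy}=e_xe_yR(x,y)\bigl(w(x)+w(y)\bigr),\qquad
  S=\|X\|^2=\EE\Bigl[R(x,y)\bigl(w(x)+w(y)\bigr)^2\Bigr].\]
We will estimate $S$ from both sides.

For the upper bound, note that $\tr(X^*AXA)$ is real since $X^*AX$ and $A$ are Hermitian,
and that $\re(A_{xy}A_{vu})=\frac12(M_{xy}M_{uv}+M_{yx}M_{vu})$.
Hence
\[\tr(X^*AXA)=\frac12\sum_{x,y,u,v}X_{xu}X_{yv}\bigl(M_{xy}M_{uv}+M_{yx}M_{vu}\bigr)=0,\]
because any non-zero term would give a square formed by $L$ and $R$.
Moreover, since $e$ and $X$ are real,
\[\re\bigl(e^*(AX+XA-\tau X)e\bigr)=\re\bigl(g^*Xe+e^*Xg\bigr)=\sum_{x,y}e_xe_y\bigl(w(x)+w(y)\bigr)X_{xy}=S.\]
Lemma~\ref{lm:matrix} therefore gives $S^2\le\bigl((\tau-\ell)^2+\lambda\mu\bigr)S$.
Using $2\lambda\mu=\ell-\tau^2$ and $\EE w=\ell-\tau/2$, we obtain
\begin{equation}
S\le(\tau-\ell)^2+\frac{\ell-\tau^2}{2}=2(\EE w)^2-\ell\Bigl(\ell-\frac12\Bigr).
\label{eq:upper}
\end{equation}

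For the lower bound, the parallelogram law and $R(x,y)\le 1$ give
\[R(x,y)\bigl(w(x)+w(y)\bigr)^2\ge 2R(x,y)\bigl(w(x)^2+w(y)^2\bigr)-\bigl(w(x)-w(y)\bigr)^2,\]
and taking expectations yields
\begin{equation}
S\ge 2\,\EE\bigl[w^2\deg_R\bigr]-2\,\EE w^2+2(\EE w)^2.
\label{eq:lower}
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, and then using \eqref{eq:norm} and $\ell>1/2$, we conclude that
\[\EE\bigl[w^2\deg_R\bigr]-\EE w^2\le-\frac{\ell}{2}\Bigl(\ell-\frac12\Bigr)\le-\Bigl(\ell-\frac12\Bigr)\EE w^2.\qedhere\]
\end{proof}

\section{Main result}
\label{sec:main}

It remains to apply Lemma~\ref{lm:square} to the densest of the digraphs $L_a$ and $R_z$.

\thmmain*

\begin{proof}
The lower bound was shown in Section~\ref{sec:palette}.
If the upper bound fails, then Theorem~\ref{thm:palette} gives a palette $\PP=(\Gamma,T)$ with $d(\PP)>1/2$
for which $K_4^{(3)}$ is not $\PP$-colorable.
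By \eqref{eq:K4}, no $L_a$ forms a square with any $R_z$.
Take $p$ and $d>1/2$ from Lemma~\ref{lm:weights}.
The densities of $L_a$ and $R_z$ are $d_1(a)$ and $d_3(z)$, respectively, and every color $x$ satisfies
\begin{equation}
\sum_{z}p(z)\deg_{R_z}(x)=d_1(x)+d_2(x),\qquad\sum_{a}p(a)\deg_{L_a}(x)=d_2(x)+d_3(x).
\label{eq:avg}
\end{equation}

Let $\ell$ be the largest value taken by $d_1$ or $d_3$ on the support of $p$, so that $\ell\ge d>1/2$.
Suppose that $\ell=d_1(a)$ for a color $a$, and let $w$ be the function given by Lemma~\ref{lm:square} for $L=L_a$.
Averaging the inequality of the lemma over the digraphs $R_z$ and using the first identity in \eqref{eq:avg}, we get
\[\EE\bigl[w^2(d_1+d_2)\bigr]\le\Bigl(\frac32-\ell\Bigr)\EE w^2.\]
However, $d_1+d_2=3d-d_3\ge 3d-\ell>\frac32-\ell$ on the support of $p$.
Since $\EE w^2>0$, this is a contradiction.
If instead $\ell=d_3(z)$ for a color $z$, we apply Lemma~\ref{lm:square} with $L=R_z$ and average over the digraphs $L_a$.
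The second identity in \eqref{eq:avg} and the bound $d_2+d_3=3d-d_1\ge 3d-\ell$ then give the same contradiction.
\end{proof}

\end{document}
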